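\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\mb}{\mathbf{1}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\nc}{\mathcal{NC}}
\newcommand{\fu}{\mathfrak{U}}
\newcommand{\hu}{\widehat{\mathfrak{U}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\la}{\lambda}
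\newcommand{\La}{\Lambda}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\n}{\noindent}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Wg}{\operatorname{Wg}}

\begin{document}
\title{A categorification of Kostant's integral form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N25, 17B35, 18M05, 16E20.}

\begin{abstract}
For every semisimple Lie algebra we construct an idempotent complete additive monoidal category whose split Grothendieck ring is Kostant's integral form of the enveloping algebra, with no weight idempotents added.
Divided powers of the Chevalley generators lift to biadjoint objects, and binomial coefficients in the Cartan generators lift to self-adjoint objects.
The category has infinite dimensional morphism spaces, and we show that this is unavoidable.
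We also lift the Borel part of the integral form for $\slt$ to a semisimple category.
These results answer three questions of Khovanov, Martinez and Zhou.
\end{abstract}

\maketitle

\section{Introduction}

Divided powers make it possible to do Lie theory over the integers.
For a complex semisimple Lie algebra $\g$ with Chevalley generators $E_i,F_i,H_i$, Kostant's integral form $U_\Z=U_\Z(\g)$ is the subring of $U(\g)$ generated by
$$E_i^{(n)}=\frac{E_i^n}{n!},\qquad F_i^{(n)}=\frac{F_i^n}{n!},\qquad H_i^{[n]}=\binom{H_i}{n},$$
see \cite{Ko}.
The categorifications in \cite{La,KL,R} lift a different ring, the idempotented form $\dot U$, together with its quantization.
In $\dot U$ the Cartan subalgebra is replaced by the projections $1_\la$ onto weight spaces.

Two subrings of $U_\Z(\slt)$ have semisimple categorifications.
The span of the $H^{[n]}$ is the Grothendieck ring of the positive part $\cd_+$ of the Delannoy category of Harman, Snowden and Snyder \cite{HSS}.
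The span of the $E^{(n)}$ is the Grothendieck ring of the double nilCoxeter category $\nc$ of Khovanov, Martinez and Zhou \cite{KMZ}.
The introduction to \cite{KMZ} sets the goal of categorifying enveloping algebras without the idempotents $1_\la$, and poses the following questions.

\begin{prob} \label{prob}
(1) Is the Borel subring of $U_\Z(\slt)$ the Grothendieck ring of a semisimple monoidal category whose simple objects lift the basis $E^{(a)}H^{[b]}$?

\n(2) Can such a category contain both $\cd_+$ and $\nc$?

\n(3) Categorify all of $U_\Z(\slt)$, with biadjoint lifts of $E$ and $F$ and self-adjoint lifts of the $H^{[n]}$.
\end{prob}

It is also suggested there that such categories should be related by functors to the categorified idempotented forms.
Our main result solves (3) for every $\g$.
Throughout the paper $K_0$ is the split Grothendieck ring.

\begin{thm} \label{thm main}
There is an idempotent complete $\C$-linear additive monoidal category $\cc$ and a ring isomorphism $K_0(\cc)\cong U_\Z(\g)$ with the following properties.

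\n(1) The generators of $U_\Z(\g)$ are classes of objects $\ce_i^{(n)},\cf_i^{(n)},\ch_i^{[n]}$.
The Khovanov--Lauda--Rouquier (KLR) algebras act on products of the $\cf_i$, and $\cf_i^{(n)}$ is the image of a nilHecke idempotent.

\n(2) Every object has a biadjoint.
The objects $\ce_i^{(n)}$ and $\cf_i^{(n)}$ are biadjoint, and $\ch_i^{[n]}$ is self-adjoint.

\n(3) Objects with the same class in $K_0(\cc)$ are isomorphic.

\n(4) There is a monoidal functor from $\cc$ to families of $1$-morphisms in the completed Kac--Moody $2$-category, indexed by generic dominant weights $\la$, which lifts the maps $u\mapsto u1_\la$.
\end{thm}

The terms in (4) are defined in Section \ref{Sec cat}.
By (3), every relation among the generators with nonnegative coefficients on both sides lifts to an isomorphism.
For $\slt$ we get, for instance,
$$\ce\cf\cong\cf\ce\oplus\ch,\qquad \ch\ce\cong\ce\ch\oplus\ce^{\oplus2},\qquad
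\ch\ch^{[n]}\cong(\ch^{[n+1]})^{\oplus (n+1)}\oplus(\ch^{[n]})^{\oplus n}.$$

We start from a version of Rouquier's presentation in which the weights are erased, and freely adjoin the missing isomorphisms.
For rings, constructions of this kind are controlled by Bergman's theorems \cite{Be}.
In a monoidal category the new morphisms can also be tensored and rotated, and one loses track of the idempotents.
For example, the Karoubi envelope considered in \cite[Section 4]{KT} is only conjectured there to have Grothendieck ring $\Z[\frac12]$.

We do not classify the idempotents of $\cc$.
We show instead that the image of each of them has a class which is polynomial in $\la$.
This class is detected by ranks on cyclotomic KLR algebras with generic parameters.
The ranks do not change when the adjoined isomorphisms are deformed, so we may average over these isomorphisms.
The Weingarten formula then gives a rational function of $\la$, and a rational function with integer values is a polynomial.
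The use of generic parameters follows Webster \cite{W2}.
We keep track of the parameters with free modules over the category of ordered injections, as in representation stability \cite{SS}.

Questions (1) and (2) are easier, and Theorem \ref{thm borel} answers both in the affirmative.
In Section \ref{Sec dis} we prove two obstructions which limit how far these theorems can be strengthened.

\section{The category} \label{Sec cat}

We work over $\C$ until Section \ref{Sec borel}.
Let $\alpha_i,\varpi_i$, $i\in I$, be the simple roots and the fundamental weights, and let $Q_+=\sum_i\Z_{\ge0}\alpha_i$.
Write $\la_i=\la(H_i)$ and $a_{ij}=\alpha_j(H_i)$.
Choose $\Z$-bases of weight vectors in $U_\Z^-$ and $U_\Z^+$, and let $B$ be the set of products $b^-b^+$ of their elements.
By \cite{Ko}, every element of $U_\Z$ is uniquely a finite sum
\begin{gather} \label{eq pbw}
\sum_{b\in B}b\cdot c_b(H),
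\end{gather}
where the $c_b$ are integer-valued polynomials on the weight lattice.
The elements $b1_\la$ form a $\Z$-basis of $\dot U1_\la$.

\subsection{The $2$-category at generic weights}
Let $\fu$ be the Kac--Moody $2$-category of \cite{KL,R} for the polynomials $Q_{ij}(u,v)=u^{-a_{ij}}+v^{-a_{ji}}$ if $a_{ij}<0$, and $Q_{ij}=1$ if $a_{ij}=0$.
The two definitions agree by \cite{Br}.
The objects are integral weights, and the $1$-morphisms are direct sums of words $w1_\la$ in the letters $\ce_i,\cf_i$.
There are dots $x:\cf_i\ra\cf_i$ and crossings $\tau:\cf_i\cf_j\ra\cf_j\cf_i$ which satisfy the KLR relations, and an adjunction $\eta:\mb\ra\ce_i\cf_i$, $\epsilon:\cf_i\ce_i\ra\mb$.
The sideways crossing is
\begin{gather} \label{eq sigma}
\sigma_{ij}=(\ce_i\cf_j\,\epsilon)\circ(\ce_i\,\tau\,\ce_i)\circ(\eta\,\cf_j\ce_i):\ \cf_j\ce_i\ra\ce_i\cf_j.
\end{gather}
We use three known facts.

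\vspace{.1cm}
\n(U1) The map $\sigma_{ij}1_\la$ is invertible if $i\ne j$, and has a left inverse if $i=j$ and $\la_i\ge0$.
The $1$-morphisms $\ce_i1_\la$ and $1_\la\cf_i$ are biadjoint \cite{R,Br}.

\n(U2) The spaces of $2$-morphisms are graded, bounded below, and finite dimensional in each degree.
The graded Karoubi envelope of $\fu$ has Grothendieck ring Lusztig's integral form of the idempotented quantum group.
This is \cite[Theorems 1.1 and 1.2]{KL}, together with the nondegeneracy proved in \cite{W1,W2}.

\n(U3) The class of a summand of a word of length $m$ is a rational linear combination of classes of words of length at most $m$.
This is the induction on width in the proof of \cite[Theorem 1.1]{KL}.

\vspace{.1cm}
Replace each space of $2$-morphisms by the product of its homogeneous components, forget the grading, and take the Karoubi envelope.
Denote the result by $\hu$.

\begin{lemma} \label{lem KS}
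The $2$-category $\hu$ is Krull--Schmidt, and $K_0(\hu)=\dot U$.
\end{lemma}
\begin{proof}
Let $R$ be the graded endomorphism ring of a graded indecomposable $1$-morphism, and suppose that $R$ lives in degrees $\ge -c$.
The ideal generated by $R_{\ge d}$ lies in $R_{\ge d-2c}$.
So the completion of $R$ is an inverse limit of finite dimensional graded quotients.
These have local degree zero part, hence are local \cite{GG}, and the completion is local.
If two graded indecomposables become isomorphic, the degree zero part of an equation $f'f=1$ shows that some $f'_{-d}f_d$ is invertible.
Then they differ by a shift.
The lemma now follows from (U2).
\end{proof}

We say that a statement holds for {\em generic} $\la$ if there are an integer $n$ and a nonzero polynomial $q$ such that it holds for all integral $\la$ with $\la_i\ge n$ for all $i$ and $q(\la)\ne0$.
This notion is stable under translations and finite conjunctions.
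For $\slt$ it means $\la\gg0$.

\begin{defn}
Define a monoidal category $\cg$ as follows.
An object of weight $\mu$ is a family of $1$-morphisms $X_\la:\la\ra\la+\mu$ of $\hu$, given for generic $\la$.
A morphism between objects of the same weight is a family of $2$-morphisms, and families which agree for generic $\la$ are identified.
General objects are finite direct sums of these, and there are no nonzero morphisms between different weights.
The product is $(XY)_\la=X_{\la+\mu}Y_\la$ for $Y$ of weight $\mu$.
\end{defn}

An object $X$ is {\em polynomial} if there is $u\in U_\Z$ with $[X_\la]=u1_\la$ for generic $\la$.
The element $u$ is unique by \eqref{eq pbw}, and we denote it by $\kappa(X)$.
The map $\kappa$ respects sums and products.
By Lemma \ref{lem KS}, polynomial objects with the same $\kappa$ are isomorphic.

The full subcategory of polynomial objects is far from idempotent complete.
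For example, the unit object of $\cg$ splits according to the parity of $\la_i$.
We have to find a category with enough isomorphisms but without such idempotents.

\subsection{The definition of $\cc$}
\begin{defn} \label{def C0}
Let $\cc_0$ be the strict $\C$-linear additive monoidal category generated by objects $\ce_i,\cf_i,\ch_i^{[n]}$ for $i\in I$, $n\ge1$, of weights $\alpha_i,-\alpha_i,0$, and by five groups of morphisms:

\n(1) dots $x$ and crossings $\tau$ on the $\cf_i$, with the KLR relations;

\n(2) $\eta:\mb\ra\ce_i\cf_i$ and $\epsilon:\cf_i\ce_i\ra\mb$, with the zigzag relations;

\n(3) $\mb\ra\ch_i^{[n]}\ch_i^{[n]}$ and $\ch_i^{[n]}\ch_i^{[n]}\ra\mb$, with the zigzag relations;

\n(4) $\eta':\mb\ra\cf_i\ce_i$ and $\epsilon':\ce_i\cf_i\ra\mb$, with the zigzag relations;

\n(5) $\rho_{ij}:\ce_i\cf_j\ra\cf_j\ce_i$, with $\rho_{ij}\sigma_{ij}=1$ for all $i,j$, and $\sigma_{ij}\rho_{ij}=1$ for $i\ne j$.
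\end{defn}

By (U1) there is a monoidal functor $\Phi:\cc_0\ra\cg$.
It sends $\ch_i^{[n]}$ to the family of direct sums of $\binom{\la_i}{n}$ copies of $1_\la$, and the morphisms (3) to the standard self-duality of such a sum.

Suppose that $\cc_r$ and $\Phi:\cc_r\ra\cg$ are defined.
The functor extends to the Karoubi envelope $\Kar(\cc_r)$, since $\cg$ is idempotent complete.
Consider all pairs of objects $X=(w,e)$, $X'=(w',e')$ of $\Kar(\cc_r)$ with $\Phi X\cong\Phi X'$, where $w,w'$ are direct sums of words of one and the same weight.
For each pair adjoin matrices of new generators $g:w\ra w'$ and $h:w'\ra w$, with the relations
\begin{gather} \label{eq gh}
g=e'ge,\qquad h=ehe',\qquad hg=e,\qquad gh=e'.
\end{gather}
Let $\cc_{r+1}$ be the resulting monoidal category.
Extend $\Phi$ to it by choosing an isomorphism $\Phi X\cong\Phi X'$ for each pair.

\begin{defn}
Let $\cc=\Kar(\varinjlim\cc_r)$, with the induced functor $\Phi:\cc\ra\cg$.
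\end{defn}

Every object of $\cc$ comes from some $\Kar(\cc_r)$, and is a direct sum of objects of a single weight.
Hence
\begin{gather} \label{eq reflect}
\Phi X\cong\Phi X'\quad\Longrightarrow\quad X\cong X'\qquad\mbox{for } X,X'\in\cc.
\end{gather}
The next two sections show that $\Phi X$ is always polynomial.

\section{The bimodule models} \label{Sec models}

\subsection{Local sets}
Fix a dominant weight $\La_0$ and totally ordered sets $T_i^0$ of cardinalities $(\La_0)_i$.
Let $T=(T_i)_{i\in I}$ range over tuples of finite totally ordered sets.
A morphism $S\ra T$ is a tuple of increasing injections.
Put
$$N_i=|T_i|,\qquad \bN=(N_i)_{i\in I},\qquad \La=\La_0+\sum_i N_i\varpi_i.$$
Order $I$, and order the set $Z=\bigsqcup_iT_i^0\sqcup\bigsqcup_iT_i$ by concatenation.
Take a variable $z_p$ for each $p\in Z$.
Let $\LL_T$ be the field of Hahn series in these variables, with exponents in the lexicographically ordered group $\Q^Z$.
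It is algebraically closed and contains the power series ring $\C[[z]]$.
Let $\KK_T\subset\LL_T$ be the algebraic closure of $\C(z)$.

A morphism $S\ra T$ induces an embedding $\KK_S\ra\KK_T$, which preserves the $\C$-linear constant term map $\ct:\KK_T\ra\C$.
For $S,S'\subset T$ we have $\KK_S\cap\KK_{S'}=\KK_{S\cap S'}$, by algebraic independence.

\begin{defn}
A {\em local set} is a functor $T\mapsto\Omega(T)$ which is a finite disjoint union of representable functors $\Hom(S,-)$, called its {\em components}.
The {\em support} of $\omega\in\Omega(T)$ is the image of the corresponding map $S\ra T$.
A {\em local function} on $\Omega$ is a family of maps $c:\Omega(T)\ra\KK_T$ natural in $T$.
\end{defn}

A product of local sets is local: group the pairs of injections by the union of their images.
To make a choice naturally for all $\omega$, it is enough to make it for the element $id_S$ of each component.
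If $c$ is a local function, then $\ct c(\omega)$ is constant on each component.
The component $\Hom(S,T)$ has $\prod_i\binom{N_i}{|S_i|}$ elements, so
\begin{gather} \label{eq ct}
\ct\sum_{\omega\in\Omega(T)}c(\omega)\quad\mbox{is a polynomial in } \bN.
\end{gather}

\subsection{Cyclotomic quotients}
For $\beta\in Q_+$ let $R_\beta$ be the KLR algebra, with dots $x_k$ and idempotents $e(\bi)$.
Consider the quotient of $R_\beta\otimes\C[z]$ by the relations
$$\prod_{p\in T^0_{i_1}\sqcup T_{i_1}}(x_1-z_p)\,e(\bi)=0.$$
For $\beta\notin Q_+$ take the zero algebra.
These graded algebras are finite over $\C[z]$, and carry a $2$-representation of $\fu$ by graded bimodules which are finitely generated and projective on each side.
The algebra for $\beta$ has weight $\La-\beta$.
The letters $\cf_i$ and $\ce_i$ act by induction and restriction, $\eta,\epsilon$ by the usual adjunction, and $x,\tau$ by multiplication on the added strands.
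See \cite{KK,Ka} and \cite[Section 3]{SVV}.

We call $\beta$ the {\em level}.
Let $R_\beta^T$ be the algebra of level $\beta$ with scalars extended to $\KK_T$.
For a direct sum $w$ of words starting at a given level, let $M_w$ be the corresponding bimodule over $\KK_T$.
Completion gives a $2$-representation of $\hu$ over $\C[[z]]$, and therefore over $\LL_T$.
Denote the latter by $\Gamma_T$.

In this section the generators $\ch_i^{[n]}$ and $\rho_{ii}$ are used only at levels $\beta$ for which $\La_0-\beta$ is dominant.
At such a level $\ch_i^{[n]}$ acts by a direct sum of copies of $R_\beta^T$.
We index the copies by the $n$-element subsets of $\{1,\dots,(\La_0-\beta)_i\}\sqcup T_i$.
These subsets form a local set.

Symmetric polynomials in the dots are central in $R_\beta$.
So $R^T_\beta$ is a product of algebras indexed by multisets $\chi$ of pairs $(i,a)$, where $a\in\KK_T$ is an eigenvalue of a dot on a strand of color $i$.
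We call $\chi$ a {\em block} if its factor is nonzero.

\begin{lemma} \label{lem blocks}
The blocks of level $\beta$ form a local set.
On blocks supported in $S\subset T$, the algebras, the bimodules $\ce_i,\cf_i$, and the maps $x,\tau,\eta,\epsilon$ for $T$ are obtained from those for $S$ by extension of scalars.
\end{lemma}
\begin{proof}
There are surjections $R_\beta^T\ra\KK_T\otimes_{\KK_S}R_\beta^S$ which commute with adding strands.
Suppose that all eigenvalues in $\chi$ lie in $\KK_S$.
For $p\in T\setminus S$, the element $x_1-z_p$ is invertible in the factor $\chi$, because $z_p\notin\KK_S$.
So the surjection is an isomorphism on that factor.
This proves the second statement.

It remains to bound the size of the smallest such $S$.
We claim that every eigenvalue lies in $J=\KK_\emptyset\cup\bigcup_{p\in T}\KK_{\{p\}}$.
Otherwise take a joint eigenvalue $(a_1,a_2,\dots)$ of the dots on $e(\bi)R^T_\beta$, and let $a_k$ be its first entry outside $J$.
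For $l<k$ the element $a_k$ is not algebraic over $\C(a_l)$.
Hence $a_k\ne a_l$, and $Q_{i_li_k}(a_l,a_k)\ne0$ if $i_l\ne i_k$.
The intertwiners which move this strand to the first position are then invertible on the relevant generalized eigenspaces.
Thus $a_k$ is an eigenvalue of $x_1$, and equals some $z_p$.
This is a contradiction.
So $|S|$ is at most the height of $\beta$.
\end{proof}

A {\em path} for a word $w$ is a choice of a block for each region of the identity diagram of $w$, and of a subset as above for each letter $\ch_i^{[n]}$.
Paths form a local set.
We have $M_w=\bigoplus_\pi M_\pi$, where $M_\pi$ is obtained by extension of scalars from the support of the path $\pi$.
The bimodule $M_\pi$ vanishes unless each $\cf_i$ adds a pair $(i,a)$ to the block and each $\ce_i$ removes one.

Choose bases of the spaces $\Hom(M_\pi,M_{\pi'})$ of bimodule maps, naturally in the pair $(\pi,\pi')$.
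The {\em coordinates} of a map $M_w\ra M_{w'}$ then form a function on a local set.
The structure constants of vertical and horizontal composition are local functions.
We say that a family of maps is {\em local} if its coordinates are.

\begin{lemma} \label{lem local}
The values of $\Gamma_T\Phi$ on the generators (1), (2), (3) of Definition \ref{def C0} are local.
There are local values of the generators (4), (5) which satisfy their relations.
\end{lemma}
\begin{proof}
The first statement follows from Lemma \ref{lem blocks}.

An adjunction (4) between two adjacent levels is a collection of adjunctions between the components of $\ce_i$ and $\cf_i$, one for each pair of blocks $\chi,\chi'$.
Let $S$ be the union of the supports of $\chi$ and $\chi'$.
By (U1) such an adjunction exists in the model for $S$.
Choose it there and extend scalars.

For (5), fix the initial and final blocks $\chi,\chi'$, and define $S$ in the same way.
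The middle block of a nonzero path for $\cf_j\ce_i$ is contained in $\chi$, so the path is supported in $S$.
By (U1), we can choose a left inverse of $\sigma_{ij}$ in the model for $S$.
Define $\rho_{ij}$ to be its extension of scalars on the paths for $\ce_i\cf_j$ supported in $S$, and zero on the other paths.
The diagram \eqref{eq sigma} has no closed region, so its components between paths supported in $S$ are extended from $S$.
Hence $\rho_{ij}\sigma_{ij}=1$.
For $i\ne j$ the map $\sigma_{ij}$ is invertible, and the other relation follows.
\end{proof}

The local values of (4) and (5) need not be the values of $\Gamma_T\Phi$.

\subsection{Indecomposable summands}
\begin{lemma} \label{lem indec}
Fix a level and finitely many words of the same weight.
There are a local set $\Theta$, pairwise nonisomorphic indecomposable bimodules $D_\theta$ for $\theta\in\Theta(T)$, and for each of the words a map of local sets $\Omega_w\ra\Theta$, $\omega\mapsto\theta(\omega)$, with the following properties.

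\n(1) There is a decomposition $M_w\cong\bigoplus_{\omega\in\Omega_w(T)}D_{\theta(\omega)}$ refining the decomposition by paths.
The $D_\theta$ and this decomposition are natural in $T$ under extension of scalars.

\n(2) If $w$ has only letters $\ce_i,\cf_i$, the multiplicity of $D_\theta$ in $M_w$ is a rational function of $\bN$ which depends only on the component of $\theta$.
\end{lemma}
\begin{proof}
Extensions of algebraically closed fields preserve indecomposability and reflect isomorphism of finite dimensional modules.
Let $D$ be an indecomposable bimodule over $\KK_T$.
It belongs to a pair of blocks.
Among the $S\subset T$ containing the supports of these blocks, there is a smallest one such that $D$ is defined over $\KK_S$.
Indeed, $D$ is defined over $\KK_S$ if and only if the closure of its orbit in the variety of bimodule structures is defined over $\KK_S$.
A closed subvariety has a smallest field of definition, and $\KK_S\cap\KK_{S'}=\KK_{S\cap S'}$.
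This smallest $S$ does not change when $T$ is enlarged.

For the generating path $\pi$ of each component, decompose $M_\pi$ into indecomposables.
Descend each summand to its smallest $S$.
This gives finitely many pairs $(S,D)$, and we keep one from each isomorphism class.
Let $\Theta$ have a component $\Hom(S,-)$ for each of these pairs, and let $D_\theta$ be the extension of $D$ along $\theta:S\ra T$.
The isomorphism class of $D_\theta$ determines the image of $\theta$, hence $\theta$, and then $D$.
Identify each summand of $M_\pi$ with some $D_\theta$ and extend naturally.
This proves (1).

Let $\theta,\theta':S\ra T$ lie in one component.
Choose $s\in\prod_i\mathrm{Sym}(T_i)$ with $s\theta=\theta'$.
The $z_p$ with $p\in T\setminus\theta(S)$ form a transcendence basis of $\KK_T$ over $\theta(\KK_S)$.
So there is an automorphism of $\KK_T$ which permutes the variables by $s$, and carries the embedding $\theta$ of $\KK_S$ to $\theta'$.
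It preserves the cyclotomic relations.
Twisting by it preserves $M_w$ and carries $D_\theta$ to $D_{\theta'}$.
Thus all fibers of $\Omega_w(T)\ra\Theta(T)$ over a component have the same size.
This size is a quotient of cardinalities of two local sets, which proves (2).
\end{proof}

For $f\in\End(M_w)$, let $\ov f_\theta$ be the matrix of scalars obtained by reducing the components $D_\theta\ra D_\theta$ of $f$ modulo the radical.
Let $\ov f=\bigoplus_\theta\ov f_\theta\otimes id_{D_\theta}\in\End(M_w)$.
The map $f\mapsto\ov f$ is an algebra homomorphism whose coefficients are local, and its kernel is the radical.
The dimensions of the $D_\theta$ are bounded.
By the Harada--Sai lemma there is an integer $\ell$, independent of $T$, such that
\begin{gather} \label{eq HS}
\big(\operatorname{rad}\End(M_w)\big)^{\ell}=0.
\end{gather}

\section{The Grothendieck ring}

We prove by induction on $r$ that $\Phi X$ is polynomial for every $X\in\Kar(\cc_r)$.
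Fix $r\ge0$, and assume the statement for all smaller indices.
Let $Y=(w_0,e_0)\in\Kar(\cc_r)$ have weight zero.
Since $R_0^T=\KK_T$, the bimodule $\Gamma_T((\Phi Y)_\La)$ is just a vector space over $\LL_T$.
Denote its dimension by $\delta_Y(\La)$.
It is the coefficient of $1_\La$ in $[(\Phi Y)_\La]$ with respect to the basis $B1_\La$, because $\ce_i1_\La$ acts by zero.
In particular it does not depend on $\La_0$.
Our first goal is to show that $\delta_Y$ is a rational function for generic $\La$.

\subsection{Deformation}
A {\em cell} is one of the following: a pair $(\eta',\epsilon')$ between two adjacent levels, a generator $\rho_{ij}$ at a given level, or a pair $(g,h)$ as in \eqref{eq gh} at a given level.
Each cell comes with its relations.
The generators (1), (2), (3) will always keep their values from Lemma \ref{lem local}.

Represent each idempotent by a fixed linear combination of diagrams.
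The evaluation of $e_0$ at level $0$, and a derivation of $e_0^2=e_0$ from the defining relations, involve finitely many cells.
A cell $(g,h)$ refers in turn to idempotents $e,e'$ from an earlier stage of the construction, and we treat those in the same way.
After at most $r$ rounds we obtain a finite list of cells with the following property.
The morphisms $e,e'$ of a cell in the list involve only earlier cells, and are idempotent whenever the earlier cells satisfy their relations.
The same holds for $e_0$ and the whole list.
We put the cells from $\cc_0$ first.

The list does not depend on $\La_0$.
Choose $\La_0$ so that $\La_0-\beta$ is dominant for each of the finitely many levels $\beta$ occurring in these diagrams and derivations.
Then Section \ref{Sec models} applies to all of them.

A {\em solution} of an initial segment of the list, over a commutative $\KK_T$-algebra $A$, assigns bimodule maps over $A$ to its cells so that their relations hold.
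For generic $\bN$, the functor $\Gamma_T\Phi$ gives a solution of the whole list over $\LL_T$.

\begin{lemma} \label{lem deform}
The following hold for generic $\bN$.

\n(1) For every solution of the list over $\LL_T$, the rank of $e_0$ is $\delta_Y(\La)$.

\n(2) Let $(g,h)$ be a cell with idempotents $e,e'$.
For every solution of the earlier cells over $\LL_T$, the matrices $\ov e_\theta$ and $\ov{e'}_\theta$ have the same rank $d_\theta(\bN)$.
Here $d_\theta$ is a rational function which depends only on the cell and on the component of $\theta$.
\end{lemma}
\begin{proof}
Let $A\subset\LL_T(t)$ be the ring of functions regular at $t=0$ and $t=1$.
It is a principal ideal domain, and an element which is nonzero at both points is a unit.
We claim that any two solutions of an initial segment over $\LL_T$ are the values at $0$ and $1$ of a solution over $A$.

We add one cell at a time.
The relations for $\rho_{ij}$ are affine linear with constant coefficients, so we interpolate linearly.
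A map $\epsilon'$ at level $\beta$ is the counit of an adjunction exactly when the induced map $M_{\cf_i}\ra\Hom_{R^T_\beta}(M_{\ce_i},R^T_\beta)$ is invertible, and then it determines $\eta'$.
For the linear interpolation of two counits, the determinant of this map is a unit of $A$.
For a cell $(g,h)$, the idempotents $e(t),e'(t)$ are already defined.
Let $g_0,g_1$ be the two given values of $g$, and put
$$g(t)=e'(t)\big((1-t)g_0+tg_1\big)e(t).$$
This is a map between the images of $e(t)$ and $e'(t)$, which are free $A$-modules, and it is invertible at $0$ and $1$.
So it has an inverse $h(t)$.
The claim follows.

An idempotent matrix over $A$ has the same rank at $0$ and $1$.
Hence it is enough to check (1) and (2) for the solution $\Gamma_T\Phi$.
Then (1) is the definition of $\delta_Y$.
In (2), the ranks are the multiplicities of $D_\theta$ in the images of $e$ and $e'$.
By the induction hypothesis, the isomorphic objects $\Phi(w,e)$ and $\Phi(w',e')$ are polynomial, with a common class $u$.
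Write $u$ as a $\Q$-linear combination of monomials in the $E_i,F_i$, and include these words when applying Lemma \ref{lem indec}.
The multiplicity of $D_\theta$ is additive on $K_0(\hu)$, so (2) follows from Lemma \ref{lem indec} (2).
\end{proof}

\subsection{Averaging}
We recall the Weingarten formula \cite{CS} in algebraic form.
Let $p,p'$ be idempotent matrices of the same rank $d$ over an algebraically closed field of characteristic zero.
The pairs of matrices $(\gamma,\gamma')$ with
\begin{gather} \label{eq torsor}
\gamma=p'\gamma p,\qquad \gamma'=p\gamma'p',\qquad\gamma'\gamma=p,\qquad\gamma\gamma'=p'
\end{gather}
form a torsor under $GL_d$.
Let $\int$ be the invariant linear functional on its coordinate ring with $\int1=1$.
It kills monomials whose degrees in $\gamma$ and $\gamma'$ are different, and
\begin{gather} \label{eq wg}
\int\prod_{k=1}^m\gamma_{i_kj_k}\,\gamma'_{j'_ki'_k}
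=\sum_{s,s'\in S_m}\Wg_d(s^{-1}s')\prod_{k=1}^m p'_{i_k\,i'_{s(k)}}\;p_{j'_{s'(k)}\,j_k}.
\end{gather}
The $\Wg_d(s)$ are rational numbers.
For fixed $s\in S_m$ they are given by a rational function of $d$ in the range $d\ge m$.
Choosing bases of the images of $p$ and $p'$ reduces \eqref{eq wg} to the formula for the unitary group, which is an identity over $\Q$.

\begin{prop} \label{prop rational}
The function $\delta_Y$ agrees with a rational function for generic $\La$.
\end{prop}
\begin{proof}
Give the cells from $\cc_0$ the local values of Lemma \ref{lem local}.
The remaining cells $(g_1,h_1),\dots,(g_n,h_n)$ are treated as unknowns, and all solutions below are over $\KK_T$.
An {\em expression} in the first $k$ unknown cells is a finite sum of terms
\begin{gather} \label{eq term}
q(\bN)\sum_{\omega\in\Omega(T)}c(\omega)\,y_1(\phi_1\omega)\cdots y_m(\phi_m\omega).
\end{gather}
Here $q\in\C(\bN)$, the set $\Omega$ and the function $c$ are local, each $y_j$ is the coordinate function of one of $g_1,h_1,\dots,g_k,h_k$, and the $\phi_j$ are maps of local sets.

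We show by downward induction on $k$ that some expression in the first $k$ unknown cells takes the value $\delta_Y(\La)$ on every solution of these cells, for generic $\bN$.
For $k=n$ take the trace of $e_0$.
It is an expression, because the known generators and the structure constants of both compositions are local.
It has the right value by Lemma \ref{lem deform} (1).
We pass from $k$ to $k-1$ in two steps.

\vspace{.1cm}
\n{\bf Step 1: Removing the radical.}
Take a solution of the first $k-1$ unknown cells, and let $e,e'$ be the idempotents of the $k$-th one.
Put
$$a=e\,\ov e+(1-e)(1-\ov e).$$
Then $a\ov e=ea$ and $\ov a=1$.
By \eqref{eq HS}, $a^{-1}=\sum_{j=0}^{\ell-1}(1-a)^j$.
Define $a'$ from $e'$ in the same way.

By Lemma \ref{lem deform} (2), for each $\theta$ there are pairs $(\gamma_\theta,\gamma'_\theta)$ satisfying \eqref{eq torsor} with $p=\ov e_\theta$ and $p'=\ov{e'}_\theta$.
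Let $\gamma=\bigoplus_\theta\gamma_\theta\otimes id_{D_\theta}$, and similarly for $\gamma'$.
For every choice of these pairs,
$$g_k=a'\gamma a^{-1},\qquad h_k=a\gamma'(a')^{-1}$$
satisfy \eqref{eq gh}.
Substitute them into the given expression.
Since $\ell$ does not depend on $T$, the result is again a finite sum of terms \eqref{eq term}.
Now each $y_j$ is a coordinate function of an earlier unknown, or the function giving the entries of the $\gamma_\theta$ or of the $\gamma'_\theta$.
These entries are indexed by the local set $\Omega_{w'}\times_\Theta\Omega_w$.

\vspace{.1cm}
\n{\bf Step 2: Integration.}
The sum obtained in Step 1 equals $\delta_Y(\La)$ for all choices of the pairs.
So its value does not change if we apply $\int$ for every $\theta\in\Theta(T)$.

Consider one term \eqref{eq term}.
We may assume that $\Omega$ has a single component.
Each factor which is an entry of $\gamma$ or $\gamma'$ determines a map $\Omega\ra\Theta$.
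Such a map lands in one component of $\Theta$.
Two such maps agree either everywhere or nowhere, since the transition maps of a local set are injective.
Therefore the factors are grouped according to $\theta$ in the same way for all $\omega$ and all $T$.

Apply \eqref{eq wg} to each group.
It replaces the group by products of entries of $\ov e$ and $\ov{e'}$, with coefficients $\Wg_{d_\theta(\bN)}(s)$ which do not depend on $\omega$.
If the rational function $d_\theta$ is constant, so are these coefficients.
Otherwise $d_\theta(\bN)$ avoids any given finite set of integers for generic $\bN$, and the coefficients are rational functions of $\bN$.
Expanding the entries of $\ov e$ and $\ov{e'}$, we obtain an expression in the first $k-1$ unknown cells.
This expression does not depend on the solution chosen in Step 1, and it has the required value.

\vspace{.1cm}
For $k=0$ we have written the integer $\delta_Y(\La)$ as a finite sum of terms $q(\bN)\sum_\omega c(\omega)$.
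Apply $\ct$ and use \eqref{eq ct}.
\end{proof}

\subsection{Polynomiality}
We need a standard fact.

\begin{lemma} \label{lem integer}
A rational function $f$ which takes integer values for generic $\la$ is an integer-valued polynomial.
\end{lemma}
\begin{proof}
Let the degree of a fraction be the degree of its numerator minus that of its denominator.
The difference operator $\Delta_if(\la)=f(\la+\varpi_i)-f(\la)$ lowers the degree.
So $\Delta_i^mf$ has negative degree for large $m$, and it takes integer values generically.
If it were nonzero, its values at large multiples of a general strictly dominant weight would be nonzero integers tending to zero.
Hence $\Delta_i^mf=0$ for all $i$.
Then $f$ has no poles as a function of any one variable, and is a polynomial.
The generic weights at which $f$ is integral contain arbitrarily large boxes, so $f$ is integer-valued by Newton interpolation.
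\end{proof}

The next proposition completes the induction on $r$.

\begin{prop} \label{prop poly}
For every $X\in\Kar(\cc_r)$, the object $\Phi X$ is polynomial.
\end{prop}
\begin{proof}
We may assume that $X$ has a single weight.
The $(\Phi X)_\la$ are summands of direct sums of words of bounded length.
By (U3) there is a finite set $B'\subset B$ such that
$$[(\Phi X)_\la]=\sum_{b\in B'}c_b(\la)\,b1_\la,\qquad c_b(\la)\in\Z.$$
Let $v_\nu$ be the highest weight vector of the Verma module $M(\nu)$.
For $u$ of weight zero define $\langle u\rangle_\nu$ by $uv_\nu=\langle u\rangle_\nu v_\nu$.
Let $\bi,\bj$ be sequences such that $Y=\ce_\bj X\cf_\bi$ has weight zero, and let $-\beta$ be the weight of $\cf_\bi$.
Then
\begin{gather} \label{eq system}
\delta_Y(\la+\beta)=\sum_{b\in B'}c_b(\la)\,\langle E_\bj\,b\,F_\bi\rangle_{\la+\beta}.
\end{gather}
The brackets are polynomials in $\la$.
They form a matrix with rows indexed by $(\bi,\bj)$ and columns indexed by $b$.

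We claim that the columns are linearly independent over $\C(\la)$.
It suffices to check this at a complex weight $\la$ for which all $M(\la+\beta)$ are simple.
A linear relation at such a weight gives an element $u\ne0$ in the span of $B'$ which kills the weight space $M(\la+\beta)_\la$ for every $\beta\in Q_+$.
Write $u=\sum_\beta u_\beta$ with $u_\beta\in U^-U^+_\beta$, and choose $\beta$ minimal with $u_\beta\ne0$.
Only $u_\beta$ acts nontrivially on $M(\la+\beta)_\la$.
By simplicity, $U_\beta^+$ pairs perfectly with this weight space, and $U^-$ acts freely on $v_{\la+\beta}$.
So $u_\beta=0$, a contradiction.

Choose finitely many equations \eqref{eq system} with an invertible square matrix.
Their left sides are generically rational by Proposition \ref{prop rational}.
Hence so are the $c_b$.
By Lemma \ref{lem integer} they agree generically with integer-valued polynomials, and $\sum_b b\cdot c_b(H)\in U_\Z$ is the required element.
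\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop poly}, the assignment $X\mapsto\kappa(\Phi X)$ defines a ring homomorphism $K_0(\cc)\ra U_\Z$, for which (4) holds.
If two objects have the same image, they are isomorphic by Lemma \ref{lem KS} and \eqref{eq reflect}.
This proves (3) and the injectivity of the homomorphism.

The nilHecke algebra acts on $\cf_i^n$, and is a matrix algebra of size $n!$ over its center.
Let $\cf_i^{(n)}$ be the image of a diagonal matrix unit.
Then $\cf_i^n$ is a sum of $n!$ copies of $\cf_i^{(n)}$, so $\cf_i^{(n)}$ maps to $F_i^{(n)}$.
Its right adjoint $\ce_i^{(n)}$ maps to $E_i^{(n)}$ for the same reason, and $\ch_i^{[n]}$ maps to $H_i^{[n]}$.
This proves (1) and surjectivity.

The generating objects have adjoints on both sides, so all objects of $\cc$ do.
Taking left and right adjoints gives two additive maps on $K_0(\hu)$.
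They agree on words, which span $K_0(\hu)\otimes\Q$, so they are equal.
The functor $\Phi$ preserves adjoints.
Hence the left and right adjoints of any object of $\cc$ are isomorphic by \eqref{eq reflect}.
The object $\ch_i^{[n]}$ is self-adjoint by Definition \ref{def C0}.
This proves (2).
\end{proof}

\section{The Borel subring} \label{Sec borel}

In this section $\g=\slt$, and the ground field $\Bbbk$ is arbitrary.
A semisimple category is {\em split} if its simple objects have endomorphism ring $\Bbbk$.
The monoidal categories $\nc$ and $\cd_+$ are split semisimple.
The simple objects $\ce^{(a)}$ of $\nc$ lift $E^{(a)}$ \cite{KMZ}, and the simple objects $L_b$ of $\cd_+$ lift $H^{[b]}$ \cite{HSS}.

The Delannoy category is attached to the group $G$ of increasing bijections of the real line.
The stabilizer of a point is $G\times G$.
By the restriction rule of \cite{HSS}, restriction to it gives a monoidal functor
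\begin{gather} \label{eq res}
\operatorname{Res}:\cd_+\ra\cd_+\boxtimes\cd_+,\qquad
L_b\mapsto\bigoplus_{s+t=b}L_s\boxtimes L_t\ \oplus\bigoplus_{s+t=b-1}L_s\boxtimes L_t.
\end{gather}

\begin{lemma} \label{lem shift}
There is a monoidal functor $\Sigma:\cd_+\ra\cd_+$ which lifts the map $f(H)\mapsto f(H+1)$.
\end{lemma}
\begin{proof}
Evaluating classes at $H=0$ shows that $\mb=L_0$ occurs in $L_s\otimes L_t$ only for $s=t=0$.
So $\Hom(\mb,-)$ is a monoidal functor from $\cd_+$ to vector spaces.
Put $\Sigma=(id\boxtimes\Hom(\mb,-))\circ\operatorname{Res}$.
By \eqref{eq res}, $\Sigma L_b\cong L_b\oplus L_{b-1}$, where $L_{-1}=0$.
This object has class $\binom{H+1}{b}$.
\end{proof}

\begin{thm} \label{thm borel}
There is a split semisimple monoidal category whose Grothendieck ring is the Borel subring of $U_\Z(\slt)$, and whose simple objects lift the basis $E^{(a)}H^{[b]}$.
It contains $\nc$ and $\cd_+$ as full monoidal subcategories.
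\end{thm}
\begin{proof}
Grade $\nc$ by putting $\ce^{(a)}$ in degree $a$.
On the semisimple category $\nc\boxtimes\cd_+$ define
$$(X\boxtimes Y)\otimes(X'\boxtimes Y')=(X\otimes X')\boxtimes(\Sigma^{2a'}Y\otimes Y'),$$
for $X'$ of degree $a'$.
For a triple product, with $X''$ of degree $a''$, the associator is that of $\nc$ in the first factor.
In the second factor it is the isomorphism
$$\Sigma^{2a''}(\Sigma^{2a'}Y\otimes Y')\otimes Y''\cong\Sigma^{2a'+2a''}Y\otimes(\Sigma^{2a''}Y'\otimes Y'')$$
given by the monoidal structure of $\Sigma^{2a''}$ and the associator of $\cd_+$.
The pentagon and unit axioms follow from coherence for monoidal functors, as for any crossed product.

The simple object $\ce^{(a)}\boxtimes L_b$ is the product of $\ce^{(a)}\boxtimes\mb$ and $\mb\boxtimes L_b$.
By Lemma \ref{lem shift}, the Grothendieck ring is obtained from $K_0(\nc)$ and $K_0(\cd_+)$ by the rule $f(H)E^{(a)}=E^{(a)}f(H+2a)$.
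This is the multiplication in the Borel subring.
The two subcategories are $\nc\boxtimes\mb$ and $\mb\boxtimes\cd_+$.
\end{proof}

\section{Discussions} \label{Sec dis}

\n{\bf Morphism spaces.}

The category $\cc$ is given by infinitely many generators.
We have no bases for its morphism spaces, and do not claim that it is Krull--Schmidt or that $\Phi$ is faithful.
Some restriction on the weights in Theorem \ref{thm main} (4) is necessary, since $H_i1_\la$ is not the class of a $1$-morphism when $\la_i<0$.
Infinite dimensional morphism spaces are necessary as well.

\begin{prop}
Let $\mathcal A$ be an additive monoidal category, linear over a field, with finite dimensional morphism spaces.
Suppose that a ring homomorphism $U_\Z(\slt)\ra K_0(\mathcal A)$ takes $E,F$ to the classes of biadjoint objects $\ce,\cf$, and $H^{[3]}$ to the class of an object.
Then $\ce=\cf=0$.
\end{prop}
\begin{proof}
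The function $X\mapsto\dim\Hom(\mb,X)$ induces a linear functional $t$ on $U_\Z\otimes\Q$.
The two adjunctions give $\Hom(\mb,\ce X)\cong\Hom(\cf,X)\cong\Hom(\mb,X\ce)$, and similarly with $\ce,\cf$ exchanged.
So $t$ is invariant under the adjoint action of $\slt$.
It is therefore invariant under the Weyl group element, and $t(H)=t(H^3)=0$.
Moreover,
$$t(H^2)=t(HEF)-t(EHF)=2t(EF)=2\dim\End(\cf).$$
Since $6H^{[3]}=H^3-3H^2+2H$, we get $0\le t(H^{[3]})=-\dim\End(\cf)$.
Hence $\cf=0$, and so is its adjoint.
\end{proof}

\vspace{.2cm}
\n{\bf Semisimple categories beyond the Borel subring.}

Put $P=-F\in U_\Z(\slt)$.
Then $Pf(H)=f(H+2)P$, and Kostant's commutation formula becomes
$$P^{(c)}E^{(a)}=\sum_{k=0}^{\min(a,c)}E^{(a-k)}\binom{H+a+c-k-1}{k}P^{(c-k)}.$$
So the basis $E^{(a)}H^{[b]}P^{(c)}$ of $U_\Z(\slt)$ has nonnegative structure constants.
Nevertheless Theorem \ref{thm borel} does not extend to it.

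\begin{prop}
No split semisimple monoidal category has Grothendieck ring $U_\Z(\slt)$ with simple objects lifting the basis $E^{(a)}H^{[b]}P^{(c)}$.
\end{prop}
\begin{proof}
Suppose that one exists, and denote objects by their classes.
By the formula above, the space $W=\Hom(H^{[2]},PPEE)$ has dimension $4$.
Let $f$ be the projection of $PE=EP\oplus H$ onto $H$.
The rank of $1\otimes f\otimes1$ on $W$ is the multiplicity of $H^{[2]}$ in $PHE=E(H+4)P+H(H+2)$, which is $2$.

We have $PPE=2EP^{(2)}+2HP+2P$.
Among these three simple objects, only $HP$ produces $H^{[2]}$ when multiplied on the right by $E$.
So $\End(PPE)$ acts on $W$ through its factor $\Mat_2(\Bbbk)$ for $HP$.
The algebra $\End(PP)\cong\Mat_2(\Bbbk)$ maps isomorphically onto this factor.
Hence $1\otimes f\otimes1$ acts on $W$ as an element of $\End(PP)$.
The same argument with $PEE=2E^{(2)}P+2EH+2E$ shows that it acts as an element of $\End(EE)$.
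These two algebras commute, so the element of $\End(PP)$ is central.
Its rank on $W$ is then $0$ or $4$.
This is a contradiction.
\end{proof}

\begin{thebibliography}{KMZ}

\bibitem[Be]{Be} G.~Bergman, {\em Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. 200 (1974), 33--88.

\bibitem[Br]{Br} J.~Brundan, {\em On the definition of Kac--Moody 2-category}, Math. Ann. 364 (2016), 353--372.

\bibitem[CS]{CS} B.~Collins and P.~\'Sniady, {\em Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. 264 (2006), 773--795.

\bibitem[GG]{GG} R.~Gordon and E.~Green, {\em Graded Artin algebras}, J. Algebra 76 (1982), 111--137.

\bibitem[HSS]{HSS} N.~Harman, A.~Snowden and N.~Snyder, {\em The Delannoy category}, arXiv:2211.15392.

\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, {\em Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012), 699--742.

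\bibitem[Ka]{Ka} M.~Kashiwara, {\em Biadjointness in cyclotomic Khovanov--Lauda--Rouquier algebras}, Publ. Res. Inst. Math. Sci. 48 (2012), 501--524.

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, {\em A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. 1 (2010), 1--92.

\bibitem[KMZ]{KMZ} M.~Khovanov, A.~L.~Martinez and F.~Zhou, {\em Even and odd minimal categorifications of the nilpotent part of classical and quantum $\mathfrak{sl}(2)$}, arXiv:2609.04567.

\bibitem[KT]{KT} M.~Khovanov and Y.~Tian, {\em How to categorify the ring of integers localized at two}, arXiv:1702.07466.

\bibitem[Ko]{Ko} B.~Kostant, {\em Groups over $\Z$}, Proc. Sympos. Pure Math. 9 (1966), 90--98.

\bibitem[La]{La} A.~Lauda, {\em A categorification of quantum $\mathfrak{sl}(2)$}, Adv. Math. 225 (2010), 3327--3424.

\bibitem[R]{R} R.~Rouquier, {\em 2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[SS]{SS} S.~Sam and A.~Snowden, {\em Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017), 159--203.

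\bibitem[SVV]{SVV} P.~Shan, M.~Varagnolo and E.~Vasserot, {\em On the center of quiver Hecke algebras}, Duke Math. J. 166 (2017), 1005--1101.

\bibitem[W1]{W1} B.~Webster, {\em Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017), no. 1191.

\bibitem[W2]{W2} B.~Webster, {\em Unfurling Khovanov--Lauda--Rouquier algebras}, arXiv:1603.06311.

\end{thebibliography}

\end{document}
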